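\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{rem}{Remark}[section]

\begin{document}
\title[Radial solutions to singular Liouville systems]{A Short Proof of the Classification of Radial Solutions to Singular Liouville Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{35J60, 35J47}
\keywords{Liouville system, radial solutions, sliding method, shooting method}

\begin{abstract}
Let $A=(a_{ij})_{n\times n}$ be a symmetric irreducible matrix with nonnegative entries, and let $\beta_1,\dots,\beta_n>-2$. A theorem of Lin and Zhang identifies the energies of the finite energy radial solutions to
$$\Delta u_i+\sum_{j=1}^n a_{ij}|x|^{\beta_j}e^{u_j}=0\quad\mbox{in }\mathbb R^2,\quad i=1,\dots,n,$$
and shows that the energy determines the solution up to scaling. We give a short, self-contained proof. Uniqueness follows by sliding the partial energies of one solution against those of another. Existence follows from Brouwer's fixed point theorem on a simplex of initial values.
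\end{abstract}

\maketitle

\section{Introduction}
This note is about the radial solutions of the singular Liouville system
\begin{equation}\label{sys}
\left\{\begin{array}{ll}
\Delta u_i+\sum_{j\in I} a_{ij}|x|^{\beta_j}e^{u_j}=0\quad \mbox{in }\mathbb R^2, & i\in I:=\{1,\dots,n\},\\[6pt]
\int_{\mathbb R^2}|x|^{\beta_i}e^{u_i}dx<\infty, & i\in I.
\end{array}\right.
\end{equation}
Here $\beta_i>-2$, the $u_i$ are continuous, and the equations hold in the sense of distributions. The constant matrix $A=(a_{ij})_{n\times n}$ satisfies
$$(H):\quad A \mbox{ is symmetric and irreducible, and } a_{ij}\ge 0 \mbox{ for all } i,j\in I.$$
Irreducibility says that whenever $\emptyset\subsetneq J\subsetneq I$, there are $i\in J$ and $j\notin J$ with $a_{ij}>0$.

For $n=1$ the solutions are known explicitly from the work of Prajapat-Tarantello \cite{PrT}. For a general system no formula is available, and solutions are described by their energy $\sigma=(\sigma_1,\dots,\sigma_n)$, where
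$$\sigma_i=\frac 1{2\pi}\int_{\mathbb R^2}|x|^{\beta_i}e^{u_i}dx .$$
For $J\subset I$ put
$$\Lambda_J(\sigma)=2\sum_{i\in J}(2+\beta_i)\sigma_i-\sum_{i,j\in J}a_{ij}\sigma_i\sigma_j .$$
Our aim is a simple proof of the following theorem of Lin-Zhang \cite[Theorem 1.1]{LZ2}.

\begin{thm}\label{main}
Assume $(H)$ and $\beta_1,\dots,\beta_n>-2$.
\begin{enumerate}
\item The energy of every radial solution of (\ref{sys}) satisfies
\begin{equation}\label{cond}
\Lambda_I(\sigma)=0,\qquad \Lambda_J(\sigma)>0\quad\mbox{for all }\ \emptyset\subsetneq J\subsetneq I.
\end{equation}
\item Every $\sigma\in(0,\infty)^n$ that satisfies (\ref{cond}) is the energy of a radial solution of (\ref{sys}).
\item If two radial solutions $u$, $v$ of (\ref{sys}) have the same energy, then there is $\delta>0$ such that
$$u_i(r)=v_i(\delta r)+(2+\beta_i)\log\delta,\qquad r\ge 0,\quad i\in I.$$
\end{enumerate}
\end{thm}

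\begin{rem}
For $n\ge 2$ the positivity of $\sigma_i$ in (2) already follows from $\Lambda_{\{i\}}(\sigma)>0$. For $n=1$ it only excludes $\sigma=0$. In \cite{LZ2} the matrix $A$ is also assumed invertible. We do not need this, and our proof of (3) does not use the symmetry of $A$ either.
\end{rem}

The regular case $\beta_1=\dots=\beta_n=0$ was settled first. There every solution is radial about some point \cite{CSW}, and for invertible $A$ satisfying $(H)$ one has:

\medskip

\emph{Theorem A: (Chipot-Shafrir-Wolansky \cite{CSW}) The energies of the solutions of the regular system are exactly the positive vectors satisfying (\ref{cond}).}

\medskip

\emph{Theorem B: (Lin-Zhang \cite{LZ1}) Two solutions of the regular system with equal energies differ by a translation and a scaling.}

\medskip

Such results identify the limiting profiles in the blowup analysis of Liouville systems, which arise in chemotaxis and in gauge theories. Theorem \ref{main} is used, for instance, in the recent work of Cheng-Li-Zhang \cite{CLZ} on small singular exponents.

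The proof in \cite{LZ2} studies the map from initial values to energies. A description of the bounded radial solutions of the linearized system shows that this map is locally invertible. When all $a_{ii}>0$, it is inverted globally by using its properness and the simple connectivity of the hypersurface (\ref{cond}). Zero diagonal entries are then reached by two approximation arguments, one for uniqueness and one for existence. Poliakovsky-Tarantello \cite{PT1} also proved existence and uniqueness of radial solutions, in an approach that uses a weighted logarithmic Hardy-Littlewood-Sobolev inequality for radial systems. Their work already treats non-invertible matrices; see the summary in \cite[Section 2]{PT2}.

The proof below uses no linearized system, no topological property of the hypersurface (\ref{cond}), no perturbation of $A$ and no functional inequality. It works with the partial energies, that is, the energies contained in the discs $B_r$, and it treats (2) and (3) independently. For (3), we scale $v$ until its partial energies touch those of $u$ from below. In this position every $u_i-v_i$ is monotone, and this forces $u=v$. For (2), we allow the numbers $e^{u_i(0)}$ to vanish, so that after normalization they fill a compact simplex. Brouwer's theorem gives a point of the simplex for which the energy in $B_R$ is a multiple of $\sigma$. The Pohozaev identity shows that the factor is less than one, and we let $R\to\infty$.

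Several ingredients are borrowed. The proof of (1) is the Pohozaev computation of \cite{CSW,LZ2}. The algebraic step (\ref{diff}), which rules out loss of energy, comes from \cite[Section 3.3]{LZ2}; see also \cite[Section 2]{CLZ}. The sliding method was developed by Berestycki-Nirenberg \cite{BN}, and comparison of partial masses is a standard tool for the radial Keller-Segel equation \cite{JL,KY}. An ordering of radial solutions is used by Guo-Pu \cite[Section 3.2]{GP} for the system $-\Delta U=e^V$, $-\Delta V=e^U$. Shooting was combined with degree theory and a Pohozaev identity by Liu-Guo-Zhang \cite{LGZ} and Li \cite{Li} for systems of Lane-Emden type. What this note contributes is the way these ideas are applied in Sections \ref{uniq} and \ref{exist}. Beyond calculus, we take for granted only the fixed point theorems of Banach and Brouwer.

Section two reduces (\ref{sys}) to an initial value problem and states two elementary lemmas about it. Section three contains the proof of Theorem \ref{main}. The two lemmas are proved in the appendix.

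\section{Preliminary results}

From now on $b_i=2+\beta_i>0$. The partial energies of a radial solution $u$ are
$$M_i(r)=\int_0^r s^{b_i-1}e^{u_i(s)}ds,\qquad i\in I,$$
so that $M_i(\infty)=\sigma_i$. On $(0,\infty)$ the equations say that $ru_i'+\sum_j a_{ij}M_j$ is constant. The constant is zero because $u_i$ is bounded near the origin. Hence
\begin{equation}\label{flux}
ru_i'(r)=-\sum_{j\in I}a_{ij}M_j(r),\qquad r>0,\quad i\in I.
\end{equation}
Conversely, suppose that $u$ is continuous on $[0,\infty)$ and satisfies (\ref{flux}). Then $ru_i'\to 0$ as $r\to0$, so the equations in (\ref{sys}) hold in the whole plane.

In terms of $\lambda_i=e^{u_i(0)}$ and $w_i=u_i-u_i(0)$, (\ref{flux}) reads
\begin{equation}\label{ivp}
rw_i'=-\sum_{j\in I}a_{ij}M_j,\qquad w_i(0)=0,\qquad M_i(r)=\lambda_i\int_0^r s^{b_i-1}e^{w_i(s)}ds .
\end{equation}
This problem still makes sense when some of the $\lambda_i$ are zero.

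\begin{lem}\label{lemivp}
For each $\lambda\in[0,\infty)^n$, problem (\ref{ivp}) has exactly one solution $w(\cdot\,;\lambda)$ that is continuous on $[0,\infty)$. For each $R>0$ the map $\lambda\mapsto w(\cdot\,;\lambda)$ is continuous into $C([0,R];\mathbb R^n)$.
\end{lem}

We write $M(r;\lambda)$, or just $M(r)$, for the corresponding vector $(M_1,\dots,M_n)$.

\begin{lem}\label{leminf}
Let $\lambda\in[0,\infty)^n$. Suppose that all $M_j(\infty)$ are finite, and put $m_i=\sum_{j\in I} a_{ij}M_j(\infty)$. Then $m_i>b_i$ whenever $\lambda_i>0$. Moreover, for every $i\in I$, as $r\to\infty$ we have $rM_i'(r)\to0$, and $w_i(r)+m_i\log r$ has a finite limit.
\end{lem}

\section{Proof of Theorem \ref{main}}

\subsection{Proof of the first statement}

\begin{lem}\label{lempoh}
For all $\lambda\in[0,\infty)^n$, $J\subset I$ and $r>0$,
\begin{equation}\label{poh}
\Lambda_J(M(r))=2\sum_{i\in J}rM_i'(r)+2\sum_{i\in J,\ j\notin J}a_{ij}\int_0^rM_jM_i'\,ds .
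\end{equation}
\end{lem}

\noindent{\bf Proof of Lemma \ref{lempoh}:}
Differentiating $rM_i'=\lambda_ir^{b_i}e^{w_i}$ gives
$$(rM_i')'=\Big(b_i-\sum_{j\in I}a_{ij}M_j\Big)M_i',$$
while the symmetry of $A$ gives
$$\frac{d}{dr}\Lambda_J(M)=2\sum_{i\in J}\Big(b_i-\sum_{j\in J}a_{ij}M_j\Big)M_i'.$$
So the two sides of (\ref{poh}) have the same derivative. Both tend to $0$ as $r\to 0$. $\Box$

\medskip

Let $u$ be a radial solution with energy $\sigma$. Letting $r\to\infty$ in (\ref{poh}) and using Lemma \ref{leminf}, we get
$$\Lambda_J(\sigma)=2\sum_{i\in J,\ j\notin J}a_{ij}\int_0^\infty M_jM_i'\,ds .$$
For $J=I$ the sum is empty. For $\emptyset\subsetneq J\subsetneq I$ it is positive, since every integral is positive and $A$ is nonnegative and irreducible. This proves (1). $\Box$

\subsection{Proof of the third statement}\label{uniq}

Let $u$ and $v$ be radial solutions with the same energy $\sigma$, and let $M_i$ and $N_i$ be their partial energies. These are increasing homeomorphisms of $(0,\infty)$ onto $(0,\sigma_i)$. Therefore
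\begin{equation}\label{defq}
M_i(r)=N_i\big(q_i(r)\,r\big)
\end{equation}
defines a positive continuous function $q_i$ on $(0,\infty)$. Moreover $q_i(r)r$ tends to $0$ as $r\to0$ and to $\infty$ as $r\to\infty$.

We first compute the limits of $q_i$ at the two ends. By Lemma \ref{leminf}, $m_i=\sum_ja_{ij}\sigma_j>b_i$ and $u_i(r)+m_i\log r$ has a finite limit $c_i$ at infinity. Thus
$$M_i(r)\sim\frac{e^{u_i(0)}}{b_i}\,r^{b_i}\quad (r\to0),\qquad
\sigma_i-M_i(r)\sim\frac{e^{c_i}}{m_i-b_i}\,r^{b_i-m_i}\quad(r\to\infty),$$
where $\sim$ means that the ratio tends to $1$. The corresponding formulas for $v$ have the same $m_i$. In particular $d_i:=u_i-v_i$ has a finite limit $d_i(\infty)$. Inserting these formulas in (\ref{defq}), we see that $q_i$ extends to a positive continuous function on the compact interval $[0,\infty]$, with
\begin{equation}\label{ends}
\log q_i(0)=\frac{d_i(0)}{b_i},\qquad \log q_i(\infty)=-\frac{d_i(\infty)}{m_i-b_i}.
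\end{equation}

Let $\delta=\min_{i\in I}\min_{[0,\infty]}q_i>0$. The functions $v_i(\delta r)+b_i\log\delta$ form a solution with energy $\sigma$ and partial energies $N_i(\delta r)$. Replacing $v$ by this solution replaces each $q_i$ by $q_i/\delta$. So we may assume
\begin{equation}\label{touch}
\min_{i\in I}\ \min_{[0,\infty]}q_i=1,
\end{equation}
and we have to show that $u=v$. By (\ref{defq}) and (\ref{touch}), $M_j\ge N_j$ for all $j$. Hence (\ref{flux}) gives
\begin{equation}\label{mono}
rd_i'=-\sum_{j\in I}a_{ij}(M_j-N_j)\le 0,\qquad i\in I.
\end{equation}

We claim that
\begin{equation}\label{strict}
\mbox{if } d_i\not\equiv0,\ \mbox{ then } q_i>1 \mbox{ on } [0,\infty].
\end{equation}
Indeed, since $u_i$ and $v_i$ have the same energy, such a $d_i$ takes both signs. It is nonincreasing by (\ref{mono}), so $d_i(0)>0>d_i(\infty)$. By (\ref{ends}), $q_i>1$ at both ends. For $0<r<\infty$ we have
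$$M_i(r)-N_i(r)=\int_0^rs^{b_i-1}(e^{u_i}-e^{v_i})\,ds=\int_r^\infty s^{b_i-1}(e^{v_i}-e^{u_i})\,ds .$$
The first integral is positive if $d_i(r)\ge0$, and the second is positive if $d_i(r)<0$. So $M_i(r)>N_i(r)$, which means $q_i(r)>1$. This proves (\ref{strict}).

By (\ref{touch}) and (\ref{strict}), the set $J=\{i\in I:\ d_i\equiv0\}$ is not empty, and $M_j>N_j$ on $(0,\infty)$ for $j\notin J$. For $i\in J$ the sum in (\ref{mono}) vanishes, so $a_{ij}=0$ for all $j\notin J$. Since $A$ is irreducible, $J=I$. This proves (3). $\Box$

\subsection{Proof of the second statement}\label{exist}

Fix $\sigma\in(0,\infty)^n$ satisfying (\ref{cond}), and let
$$S=\Big\{\lambda\in[0,\infty)^n:\ \sum_{i\in I}\lambda_i=1\Big\}.$$
Brouwer's theorem states that every continuous map from $S$ to itself has a fixed point.

\begin{lem}\label{lemshoot}
For every $R>0$ there is $\lambda^R\in S$ such that $M_i(R;\lambda^R)<\sigma_i$ for all $i\in I$.
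\end{lem}

\noindent{\bf Proof of Lemma \ref{lemshoot}:}
By Lemma \ref{lemivp}, the functions
$$g_i(\lambda)=\int_0^Rs^{b_i-1}e^{w_i(s;\lambda)}ds$$
are continuous and positive on all of $S$. Hence
$$F_i(\lambda)=\theta(\lambda)\frac{\sigma_i}{g_i(\lambda)},\qquad\mbox{where}\quad
\theta(\lambda)=\Big(\sum_{k\in I}\frac{\sigma_k}{g_k(\lambda)}\Big)^{-1},$$
defines a continuous map $F:S\to S$. Let $\lambda^R$ be a fixed point of $F$, and put $\theta=\theta(\lambda^R)>0$. Then
$$M_i(R;\lambda^R)=\lambda_i^R\,g_i(\lambda^R)=\theta\sigma_i,\qquad i\in I.$$
Since $\lambda^R\ne0$, (\ref{poh}) with $J=I$ and $r=R$ shows that $\Lambda_I(\theta\sigma)>0$. On the other hand, $\Lambda_I(\sigma)=0$ gives
$$\Lambda_I(\theta\sigma)=2\theta(1-\theta)\sum_{i\in I}b_i\sigma_i .$$
Therefore $\theta<1$. $\Box$

\medskip

Since $S$ is compact, there are $R_k\to\infty$ such that $\lambda^{R_k}$ converges to some $\lambda\in S$. For fixed $r$ we have $M_i(r;\lambda^{R_k})<\sigma_i$ as soon as $R_k\ge r$. So $M_i(r;\lambda)\le\sigma_i$ by Lemma \ref{lemivp}, and
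$$\tau_i:=M_i(\infty;\lambda)\le\sigma_i,\qquad i\in I.$$
The set $J=\{i\in I:\ \lambda_i>0\}$ is not empty, and $\tau_j=0$ for $j\notin J$. Lemma \ref{leminf} and (\ref{poh}) give
$$\sum_{j\in J}a_{ij}\tau_j>b_i\quad(i\in J),\qquad \Lambda_J(\tau)=\Lambda_I(\tau)=0 .$$
By (\ref{cond}) and the symmetry of $A$,
\begin{equation}\label{diff}
0\le\Lambda_J(\sigma)=\Lambda_J(\sigma)-\Lambda_J(\tau)
=\sum_{i\in J}(\sigma_i-\tau_i)\Big[2b_i-\sum_{j\in J}a_{ij}(\sigma_j+\tau_j)\Big].
\end{equation}
Each square bracket is at most $2b_i-2\sum_{j\in J}a_{ij}\tau_j<0$, and $\sigma_i-\tau_i\ge0$. It follows that $\tau_i=\sigma_i$ for all $i\in J$ and that $\Lambda_J(\sigma)=0$. By (\ref{cond}), the latter forces $J=I$. Thus $u_i=\log\lambda_i+w_i(\cdot\,;\lambda)$, $i\in I$, is a radial solution of (\ref{sys}) with energy $\sigma$. This proves (2) and completes the proof of Theorem \ref{main}. $\Box$

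\section{Appendix}

It remains to prove the two lemmas of section two. Both proofs are routine, and they use only $a_{ij}\ge0$ and $b_i>0$.

\medskip

\noindent{\bf Proof of Lemma \ref{lemivp}:}
Fix $R,L>0$ and let $\lambda\in[0,L]^n$. For continuous $w$, problem (\ref{ivp}) on $[0,R]$ is equivalent to $w=T_\lambda w$, where
$$(T_\lambda w)_i(r)=-\sum_{j\in I}a_{ij}\lambda_j\int_0^rs^{b_j-1}e^{w_j(s)}\log\frac rs\,ds .$$
The map $T_\lambda$ takes its values in $X=C([0,R];(-\infty,0]^n)$. The function
$$k(s)=L\sum_{i,j\in I}a_{ij}s^{b_j-1}\log\frac Rs$$
is integrable on $(0,R)$. Put $K(r)=\int_0^rk(s)ds$ and
$$\|w\|=\max_{i\in I}\ \max_{0\le r\le R}e^{-2K(r)}|w_i(r)|.$$
This norm is equivalent to the uniform norm, so $X$ is complete. The exponential function is $1$-Lipschitz on $(-\infty,0]$. Hence, for $w,\tilde w\in X$,
$$|(T_\lambda w-T_\lambda\tilde w)_i(r)|\le\|w-\tilde w\|\int_0^rk\,e^{2K}ds\le\frac12e^{2K(r)}\|w-\tilde w\| .$$
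So $T_\lambda$ is a contraction of $X$ with constant $\frac12$, and it has exactly one fixed point $w^\lambda$. For $\lambda,\mu\in[0,L]^n$ we get
$$\|w^\lambda-w^\mu\|\le2\|T_\lambda w^\mu-T_\mu w^\mu\|\le \frac{2K(R)}{L}\max_{j\in I}|\lambda_j-\mu_j| .$$
Since $R$ and $L$ are arbitrary, the lemma follows. $\Box$

\medskip

\noindent{\bf Proof of Lemma \ref{leminf}:}
By (\ref{ivp}),
\begin{equation}\label{tail}
r\,(w_i+m_i\log r)'=\sum_{j\in I}a_{ij}\big(M_j(\infty)-M_j(r)\big)\ge0 .
\end{equation}
Thus $e^{w_i(r)}\ge e^{w_i(1)}r^{-m_i}$ for $r\ge1$. If $\lambda_i>0$, the finiteness of $M_i(\infty)$ therefore forces $m_i>b_i$. Choose $\epsilon>0$ such that $m_i>b_i+\epsilon$ for all these $i$. Since $rw_i'\to-m_i$, for these $i$ we have
$$rM_i'(r)=\lambda_ir^{b_i}e^{w_i(r)}=O(r^{-\epsilon})\qquad\mbox{as } r\to\infty .$$
The same bound is trivial when $\lambda_i=0$. Consequently $M_j(\infty)-M_j(r)=O(r^{-\epsilon})$ for all $j$. By (\ref{tail}), $(w_i+m_i\log r)'$ is integrable on $(1,\infty)$, which gives the finite limit. $\Box$

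\end{document}
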